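\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inn}{int}

\title{The modular Erd\H{o}s--Szekeres conjecture\\ for heptagons, octagons and nonagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bialostocki, Dierker and Voxman conjectured in 1991 that every sufficiently large planar set in general position spans a convex $n$-gon whose number of interior points is divisible by a given $q$. For each $n\ge 7$ this was known for only finitely many $q$. We prove it for $n=7,8,9$ and every $q$. The conjecture remains open for $n\ge 10$. The proof uses a Helly-type lemma to find large grids in point sets without large holes.
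\end{abstract}

\section{Introduction}

Geometric Ramsey theory begins with the following result. All point sets in this paper are finite, planar and in general position.

\begin{theoremp}[Erd\H{o}s and Szekeres 1935 \cite{ES}]
For every $n$, every sufficiently large point set contains $n$ points in convex position.
\end{theoremp}

An \emph{$n$-hole} of a set $S$ is a convex $n$-gon with vertices in $S$ and no point of $S$ in its interior. Gerken \cite{Gerken} and Nicol\'as \cite{Nicolas} proved that large sets have $6$-holes. Horton \cite{Horton} constructed arbitrarily large sets without $7$-holes. Since the number of interior points cannot always be made zero, one can ask for it to be zero modulo $q$.

\begin{conjecture}[Bialostocki, Dierker and Voxman 1991 \cite{BDV}]\label{conj:bdv}
For all $n\ge3$ and $q\ge 2$, every sufficiently large point set spans a convex $n$-gon whose number of interior points is divisible by $q$.
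\end{conjecture}

For $n\le 6$ this follows from the existence of holes. It was proved for $n\ge q+2$ in \cite{BDV}, and for $n\ge 5q/6+O(1)$ by K\'arolyi, Pach and T\'oth \cite{KPT}. Bounds on the number of points needed were studied by Caro \cite{Caro} and Koshelev \cite{Koshelev}; see \cite[Section 9.1]{KK} for a recent account. To our knowledge, the published results cover only finitely many moduli for each $n\ge7$.

Here we remove the restriction on $q$ for the first three values of $n$ at which holes are unavailable. The simplest instance of our main result, Theorem \ref{thm:main}, is the following.

\begin{corollary}[Modular heptagon theorem]
For every $q$, every sufficiently large point set spans a convex heptagon whose number of interior points is divisible by $q$.
\end{corollary}

For example, a large enough set with no empty heptagon must span a convex heptagon containing a positive multiple of $1000$ points. The general statement uses the following notation.

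\begin{definition}
The \emph{modular Erd\H{o}s--Szekeres number} $M(n,q)$ is the least $N$ such that every set of at least $N$ points spans a convex $n$-gon whose number of interior points is divisible by $q$. It is infinite if there is no such $N$.
\end{definition}

\begin{theorem}[Modular Erd\H{o}s--Szekeres for $n\le 9$]\label{thm:main}
The number $M(n,q)$ is finite for $n\in\{7,8,9\}$ and every $q\ge 2$.
\end{theorem}

This falls short of the full conjecture: our argument does not reach $n=10$.

The proof is in Section \ref{sec:main}. As in \cite{BDV,Caro}, we apply Ramsey's theorem to point counts modulo $q$. We apply it in a two-dimensional grid, where the unknown contributions of opposite sides of a polygon cancel. The grid is constructed in Section \ref{sec:grids}, and it also gives a result about holes alone.

For a permutation $\sigma$ of $\{1,\dots,m\}$, let $T_\sigma$ be the order type of the points $(\sigma(i),-L^i)$, $1\le i\le m$, for large $L$.

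\begin{theorem}[Unavoidable order types]\label{thm:types}
For every $h\ge 3$ and every permutation $\sigma$, every sufficiently large point set without $h$-holes has a subset of order type $T_\sigma$.
\end{theorem}

If $\sigma(1)=1$ and $\sigma(2)=m$, then $T_\sigma$ is a triangle with $m-3$ points inside. Thus Theorem \ref{thm:types} extends the theorem of Valtr \cite{Valtr} (see also \cite{KPT,KL}) that large sets with boundedly many points in each triangle have large holes.

\section{Grids in sets without large holes}\label{sec:grids}

Besides the usual Ramsey theorem for hypergraphs, we use its product form.

\begin{theoremp}[Product Ramsey theorem, see \cite{GRS}]
For all $k,m,c$ there is an $N$ with the following property. If the pairs $(A,B)$ of $k$-subsets of $\{1,\dots,N\}$ are colored with $c$ colors, then there are $m$-subsets $A_0,B_0$ such that all pairs with $A\subseteq A_0$ and $B\subseteq B_0$ have the same color.
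\end{theoremp}

The absence of holes enters through the next lemma, which expresses the fact that the Helly number of a finite set is the size of its largest hole. It is due to Hoffman \cite{Hoffman}, and it is the case $k=1$ of a lemma of De Loera, La Haye, Rolnick and Sober\'on \cite[Lemma 2.6]{DLRS}. We recall their exchange argument.

\begin{lemma}\label{lem:hoffman}
Suppose that $S$ has no $h$-hole. Then for every $h$-subset $U\subseteq S$, the set $\bigcap_{u\in U}\conv(U\setminus\{u\})$ contains a point of $S$.
\end{lemma}

\begin{proof}
Take a counterexample $U$ with $|S\cap\conv U|$ minimal. For each $s\in S$, the set $N(s)=\{u\in U: s\notin\conv(U\setminus\{u\})\}$ is nonempty. In particular, $U$ is in convex position. Since $U$ is not a hole, we can choose $s\in (S\cap\conv U)\setminus U$, and we do so with $|N(s)|$ minimal.

Let $u\in N(s)$ and $U'=(U\setminus\{u\})\cup\{s\}$. By the minimality of $U$, some $r\in S$ lies in $\conv(U'\setminus\{u'\})$ for all $u'\in U'$. This point is not a vertex of $\conv U$. It lies in $\conv(U\setminus\{u\})$, and in $\conv(U\setminus\{u'\})$ for every $u'\in U\setminus N(s)$. Hence $N(r)\subsetneq N(s)$, contradicting the choice of $s$.
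\end{proof}

We write $[uvw]$ to mean that the triple $u,v,w$ is oriented clockwise.

\begin{definition}
An \emph{$m$-grid} is a family of points $p_{ij}$, $1\le i,j\le m$, such that $p_{ij}$ is strictly left of $p_{i'j'}$ whenever $i<i'$, and strictly lower than $p_{i'j'}$ whenever $j<j'$. We call $i$ the \emph{column} and $j$ the \emph{row} of $p_{ij}$. The grid is \emph{steep} if any three of its points in distinct rows and distinct columns satisfy
\begin{equation}\label{eq:steep}
[uvw]\quad\text{whenever $u$ is left of $v$ and $w$ is the lowest of the three.}
\end{equation}
\end{definition}

By cyclic symmetry, three such points of a steep grid also satisfy
\begin{equation}\label{eq:cap}
[uvw]\quad\text{whenever $u,v,w$ run from left to right and $v$ is not the lowest.}
\end{equation}

A \emph{piece} of $S$ is the image of $S\cap H$, for an open halfplane $H$, under a projective transformation that sends no point of $H$ to infinity. Such a map preserves segments in $H$, and it either preserves or reverses all orientations there. A convex polygon spanned by a piece therefore corresponds to a convex polygon spanned by $S$ with the same numbers of vertices and interior points.

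The next proof locates a point by the chords that pass on either side of it. A similar device is used for weak $\varepsilon$-nets in \cite{AKNSS}, and rule \eqref{eq:steep} is familiar from the stretched grids of \cite{BMN}.

\begin{lemma}\label{lem:grid}
For all $h\ge3$ and $m$, every sufficiently large set $S$ without $h$-holes has a piece that contains a steep $m$-grid.
\end{lemma}

\begin{proof}
We first find an $m$-grid that need not be steep. Choose a large set $V\subseteq S$ in convex position, and order it linearly along its boundary. For nonconsecutive $v<v'$ in $V$, say that a point is \emph{beyond} $vv'$ if it lies in the open halfplane bounded by the line $vv'$ that contains the vertices between $v$ and $v'$.

For each $h$-subset $U\subseteq V$, let $b(U)$ be a point given by Lemma \ref{lem:hoffman}. It is not in $V$, so it lies on no chord of $V$. Color each tuple
\[
w_0<u_1<w_1<\dots<u_h<w_h
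\]
in $V$ by the set of pairs $s<t$ such that $b(\{u_1,\dots,u_h\})$ is beyond $w_sw_t$. By Ramsey's theorem we may assume that $V$ is still large and that all tuples have the same color $\Gamma$.

We have $(0,h)\in\Gamma$, because $b(U)\in\conv U$. We have $(s,s+1)\notin\Gamma$, because $b(U)\in\conv(U\setminus\{u_{s+1}\})$. Choose $(s,t)\in\Gamma$ with $t-s$ minimal. Then $t\ge s+2$, and neither $(s+1,t)$ nor $(s,t-1)$ is in $\Gamma$.

Take an increasing sequence in $V$ of the displayed form, except that the two entries $u_{s+1}$ and $u_t$ are replaced by blocks
\[
\alpha_1<\alpha'_1<\alpha_2<\dots<\alpha'_{m-1}<\alpha_m
\quad\text{and}\quad
\beta_1<\beta'_1<\beta_2<\dots<\beta'_{m-1}<\beta_m .
\]
Let $p_{ij}$ be the point $b(U)$ obtained with $u_{s+1}=\alpha_i$ and $u_t=\beta_j$. It lies in the halfplane $H$ beyond $w_sw_t$.

If $k<i$, then $\alpha'_k$ can take the place of $w_s$ in the tuple, so $p_{ij}$ is beyond $\alpha'_kw_t$. If $k\ge i$, then $\alpha'_k$ can take the place of $w_{s+1}$, so $p_{ij}$ is not beyond $\alpha'_kw_t$. Hence $\angle w_sw_tp_{ij}<\angle w_sw_tp_{i'j'}$ whenever $i<i'$. Letting $\beta'_k$ take the place of $w_{t-1}$ or $w_t$ shows in the same way that $\angle w_tw_sp_{ij}>\angle w_tw_sp_{i'j'}$ whenever $j<j'$.

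After a similarity we have $w_s=(0,0)$, $w_t=(1,0)$ and $H=\{y>0\}$. The projective map $(x,y)\mapsto((x-1)/y,\,x/y)$ then takes the points $p_{ij}$ to an $m$-grid.

To make the grid steep, start with a much larger one. By the product Ramsey theorem we may assume that the ascending triples, in distinct rows and columns, are all cups or all caps, and that the same holds for the descending triples. Exchanging the two coordinates changes the type of the ascending triples and keeps that of the descending ones, so we may assume that the two types agree. After a reflection in a horizontal line if necessary, both are caps.

Now take $u,v,w$ as in \eqref{eq:steep}. If they form an ascending or descending triple, then $w$ is below the line $uv$ because the triple is a cap. Otherwise the line $uv$, at the abscissa of $w$, is at least as high as the lower of $u$ and $v$. So $w$ is again below it. In both cases $[uvw]$ holds.
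\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
For large $L$, the points defining $T_\sigma$ obey \eqref{eq:steep}, and this rule determines all their orientations. So the points $p_{\sigma(i),\,m+1-i}$ of a steep $m$-grid have order type $T_\sigma$. The family of all $T_\sigma$ is closed under reflection, so it does not matter whether the piece in Lemma \ref{lem:grid} reverses orientations.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $S$ contains a steep grid. After a small rotation, the points of $S$ have distinct abscissas. We use three elementary facts.

\begin{enumerate}
\item[(A)] The orientation determinant is affine in each point. So if every triple in $A\times B\times C$ is clockwise or degenerate, then $[uvw]$ holds for all distinct points $u\in\conv A$, $v\in\conv B$, $w\in\conv C$ of $S$.
\item[(B)] Suppose that $v_1,\dots,v_k$ are higher than $p$, and that $[v_iv_{i+1}p]$ and $[v_{i-1}v_iv_{i+1}]$ hold for all applicable $i$. Then $pv_1\dots v_k$ is a convex polygon, listed clockwise.
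\item[(C)] Suppose that a diagonal cuts a convex polygon into two parts. If one part is replaced by a convex polygon that lies inside it and has the diagonal as an edge, then the union is still convex.
\end{enumerate}

We count interior points edge by edge, as in \cite{EORW}. For $u,v\in S$ with $u$ left of $v$, let $\beta(u,v)$ be the number of points of $S$ lying vertically below the open segment $uv$. Put
\[
f(u,v)=2\beta(u,v)+1,\qquad f(v,u)=-f(u,v),\qquad f(u,u)=0 .
\]
For a directed path or polygon $P$, let $f(P)$ be the sum of $f$ over its edges. Write $\inn P$ for the number of points of $S$ inside a polygon $P$.

\begin{lemma}\label{lem:area}
If $P$ is a clockwise convex polygon with $k$ vertices in $S$, then $f(P)=2\inn P+k-2$.
\end{lemma}

\begin{proof}
Let $P$ have $k_+$ upper and $k_-$ lower edges. The sum of $\beta$ over the upper edges, minus its sum over the lower edges, counts the interior points and the $k_--1$ inner vertices of the lower chain. Hence $f(P)=2(\inn P+k_--1)+k_+-k_-$.
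\end{proof}

Let $K$ be a convex polygon with vertices in $S$, and let $ab$ be one of its edges. Starting from $S\cap K$, delete hull vertices other than $a$ and $b$ one at a time. Read backwards, this gives sets
\[
\{a,b\}=I_0\subset I_1\subset I_2\subset\cdots,\qquad |I_m|=m+2,\qquad S\cap\conv I_m=I_m .
\]
We call such a sequence a \emph{shelling} of $K$ over $ab$.

\begin{definition}
A \emph{frame} is a tuple $F=(a,c_1,c_2,c_3,c_4,b,r)$ of grid points whose rows strictly decrease in this order and whose columns strictly increase in the order $a,c_1,c_2,r,c_3,c_4,b$.

A \emph{wing} is a tuple $(a,d_1,d_2,d_3,b)$ of grid points whose rows strictly decrease in this order and whose columns strictly increase in the order $d_3,d_2,d_1,a,b$.
\end{definition}

By \eqref{eq:steep}, \eqref{eq:cap} and (B), frames and wings are convex polygons with the listed cyclic order. For each frame, fix a shelling $(I_m)$ of $ac_1c_2c_3c_4b$ over $ab$. Write $I_m=\{a,b,x_1,\dots,x_m\}$ for $m\le4$. Fix also a point $x_0\neq a,b$ of $S$ in the triangle $abr$ such that the triangle $ax_0b$ is empty. For each wing, fix a shelling $(J_m)$ over $ab$.

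A \emph{viewer} of $F$ is a grid point in a row below those of $F$ and in a column not used by $F$. It is a \emph{left viewer} if it is left of $a$. A viewer $p$ \emph{sees $u$ before $v$} if $[uvp]$. This is a linear order on $S\cap\conv F$. By \eqref{eq:steep} and (A), it starts with $a$ and ends with $b$.

\begin{definition}
A \emph{detour} of $F$ is a path $\pi=(a,v_1,\dots,v_t,b)$ in $S\cap\conv F$, with one inner vertex \emph{marked}, that turns clockwise at every other inner vertex. It is \emph{visible} from a viewer that sees its vertices in this order. Its \emph{gain} is
\[
\gamma(\pi)=\tfrac12\bigl(f(\pi)-f(a,b)-t\bigr).
\]
\end{definition}

A detour may turn the wrong way at its marked vertex, because we will cut it there. The next two lemmas supply the detours that we need.

\begin{lemma}\label{lem:two}
For each $x\in\{x_0,\dots,x_4\}$ there is a detour $\pi_x$ with two inner vertices, marked at $x$, that is visible from every viewer. Its gain is $-1$ if $x=x_0$, and $\inn(axb)$ otherwise.
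\end{lemma}

\begin{proof}
The diagonal $c_2r$ cuts $\conv F$ into $\conv\{a,c_1,c_2,r\}$ and $\conv\{c_2,c_3,c_4,b,r\}$.

Suppose that $x$ lies in the first part. By \eqref{eq:steep}, \eqref{eq:cap} and (A), we have $[xc_4b]$, and every viewer sees $x$ before $c_4$. Choose a point $z\neq x,b$ of $S$ in the triangle $xc_4b$ such that $xzb$ is empty. Then $[xzb]$, and every viewer sees $x$ before $z$. Take $\pi_x=(a,x,z,b)$.

Otherwise $x$ lies in the second part. Then $[ac_1x]$, and every viewer sees $c_1$ before $x$. Choose $z\ne a,x$ in the triangle $ac_1x$ such that $azx$ is empty, and take $\pi_x=(a,z,x,b)$.

In both cases Lemma \ref{lem:area}, applied to the empty triangle, gives
\[
f(\pi_x)-f(a,b)=1+f(a,x)+f(x,b)+f(b,a).
\]
For $x=x_0$ the triangle $axb$ is empty and counterclockwise, so the right side is $0$. For the other choices of $x$ it is clockwise, so the right side is $2+2\inn(axb)$.
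\end{proof}

\begin{lemma}\label{lem:one}
Suppose that $I_4$ is not in convex position, and let $p$ be a viewer. Then there is a detour of gain $1$, with two or three inner vertices, that is visible from $p$. It is either $\pi_{x_2}$ or has all its vertices in $I_4$.
\end{lemma}

\begin{proof}
Let $\lambda\le3$ be the largest index such that $I_\lambda$ is in convex position. If $\lambda=1$, then $x_1$ is the only point inside $ax_2b$, and $\pi_{x_2}$ has gain $1$.

Now let $\lambda\in\{2,3\}$ and $s=x_{\lambda+1}$. List $I_{\lambda+1}$ in the order seen from $p$, and call this path $\rho$. Any three consecutive vertices of $\rho$ span an empty triangle. Indeed, a point of $S$ inside it would belong to $I_{\lambda+1}$ and be seen between the first and the third.

The set $I_\lambda\cup\{p\}$ is in convex position and $s$ is outside its hull. Hence $[usw]$ holds whenever $u,w\in I_\lambda$ are seen before and after $s$, respectively. So $\rho$ arises from the boundary of the hole $I_\lambda$ by attaching one empty triangle, and
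\[
f(\rho)-f(a,b)=\lambda+1.
\]
Only the two neighbors of $s$ can be counterclockwise turns of $\rho$. At least one of them is, since $I_{\lambda+1}$ is not in convex position.

If a counterclockwise vertex is the only inner vertex on its side of $s$, delete it. Otherwise, since $\lambda\le3$, there is exactly one counterclockwise vertex, and we delete that one. In either case the new path $\pi$ has at most one counterclockwise turn. Mark it, or mark any inner vertex if there is none.

The deletion removes the middle vertex of an empty counterclockwise triangle, so it raises $f$ by $1$. Thus $\pi$ has $\lambda$ inner vertices and $f(\pi)-f(a,b)=\lambda+2$. Its gain is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $n\in\{7,8,9\}$ and $q$, and let $S$ be large. We may assume that $S$ has no $n$-hole. By Lemma \ref{lem:grid} we may replace $S$ by a piece that contains a steep grid as large as we like.

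For a frame $F$, let $X(F)$ be the list consisting of $a,b,x_0,\dots,x_4$ and the unmarked inner vertices of $\pi_{x_0},\dots,\pi_{x_4}$. Repetitions are allowed. Consider three colorings.
\begin{itemize}
\item Color a pair $(u,v)$ of grid points, with $v$ in a lower row and a later column than $u$, by $f(u,v)\bmod 2q$.
\item Color a frame $F$ with a left viewer $p$ by the orientations of all triples in the list $(X(F),p)$, together with the values of $f$ modulo $2q$ on all pairs in that list.
\item Color a wing by the largest $\mu\le3$ such that $J_\mu$ is in convex position.
\end{itemize}
Each colored object is determined by its set of rows and its set of columns, and the number of colors depends only on $q$. By the product Ramsey theorem, all three colorings are constant on some $20$-grid. We work in this subgrid from now on.

Thus $\mu$ is the same for all wings. Let $\lambda$ be the largest $m\le 4$ such that $I_m$ is in convex position. It is the same for all frames that have a left viewer.

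\medskip
\textbf{Claim 1.} We have $\lambda+\mu\le n-3$.

Take a frame with a left viewer, and a wing with the same $a$ and $b$, using otherwise distinct rows and columns. By (B), the polygon $bd_3d_2d_1ac_1c_2c_3c_4$ is convex. By (C), the set $I_\lambda\cup J_\mu$ is a hole with $\lambda+\mu+2$ vertices. The claim follows because $S$ has no $n$-hole.

\medskip
We now fix twenty grid points in distinct rows and columns:
\begin{itemize}
\item two frames $F=(a,\dots,b,r)$ and $F'=(a',\dots,b',r')$ with $a'=b$;
\item a wing $(p,d_1,d_2,d_3,p')$ that lies lower than and left of both frames;
\item a point $e$ whose row and column lie between those of the wing and those of the frames;
\item a point $e'$ lower than and right of both frames, and higher than $p'$.
\end{itemize}
Then $p$, $p'$ and $e$ are left viewers of both frames, and $e'$ is a viewer of $F'$. From here on, $(J_m)$ is the shelling of this wing over $pp'$.

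Let $\pi$ be a detour of $F$ with vertices in $X(F)$ that is visible from $p$. Let $t$ be its number of inner vertices and $x$ its marked vertex. Let $\pi'$ and $x'$ be given by the corresponding entries of $X(F')$. Since the second coloring is constant, $\pi'$ is a detour of $F'$, and both detours are visible from all their left viewers.

Let $\tau$ be the path that follows $\pi$ from $x$ to $b=a'$, and then follows $\pi'$ from $a'$ to $x'$. Let $P(\pi)$ be the closed polygon $(p',p,\tau)$. It has $t+4$ vertices.

\medskip
\textbf{Claim 2.} The polygon $(p',d_3,d_2,d_1,p,e,\tau)$ is convex, and hence so is $P(\pi)$. If $\pi$ is one of the detours $\pi_{x_i}$, then $(p',d_3,d_2,d_1,p,e,\tau,e')$ is also convex.

We apply (B) with lowest point $p'$. Consecutive vertices $u,v$ satisfy $[uvp']$. On $\tau$ this holds by visibility, and elsewhere by \eqref{eq:steep} and (A). It remains to check that all turns are clockwise.
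\begin{itemize}
\item At $d_2$, $d_1$, $p$ and $e$, this follows from \eqref{eq:cap} and (A).
\item At $x$, it holds because $\pi$ is visible from $e$.
\item At $b$, rule \eqref{eq:cap} gives $[ubu']$ for all $u\in F\setminus\{b\}$ and $u'\in F'\setminus\{b\}$, and (A) applies.
\item The other inner vertices of $\tau$ are unmarked vertices of $\pi$ or $\pi'$.
\item If $\pi=\pi_{x_i}$, then $\pi'$ is the corresponding detour of $F'$ from Lemma \ref{lem:two}. It is visible from $e'$, so the turn at $x'$ towards $e'$ is clockwise.
\end{itemize}

\textbf{Claim 3.} We have $\inn P(\pi)\equiv\gamma(\pi)-1\pmod q$.

The pairs $(F,p)$ and $(F',p')$ have the same color. Hence $f(p,x)\equiv f(p',x')$ and $f(\tau)\equiv f(\pi)$ modulo $2q$. The first coloring gives $f(p,p')\equiv f(a,b)$. Therefore
\begin{align*}
f(P(\pi))&=f(p',p)+f(p,x)+f(\tau)+f(x',p')\\
&\equiv f(\pi)-f(a,b)=t+2\gamma(\pi)\pmod{2q}.
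\end{align*}
By Lemma \ref{lem:area}, the left side equals $2\inn P(\pi)+t+2$. This proves the claim.

\medskip
By Claim 2 and (C), we may make any or all of the following attachments to $P(\pi)$. The result is convex and keeps all the old vertices.
\begin{enumerate}
\item[(i)] Attach $\conv J_m$, for any $m\le 3$, along $p'p$.
\item[(ii)] Attach an empty triangle along $px$, chosen inside the triangle $pex$.
\item[(iii)] If $\pi$ is one of the $\pi_{x_i}$, attach an empty triangle along $x'p'$, chosen inside the triangle $x'e'p'$.
\end{enumerate}
Each of (ii) and (iii) adds one vertex and no interior point. For $m\le\mu$, attachment (i) adds $m$ vertices and no interior point. By Lemma \ref{lem:two} and Claim 3, the hexagons $P(\pi_{x_1})$ and $P(\pi_{x_0})$ satisfy
\[
\inn P(\pi_{x_1})\equiv-1,\qquad \inn P(\pi_{x_0})\equiv-2\pmod q .
\]

\textbf{Case 1.} $\mu=1$.

Attaching $\conv J_2$ adds one vertex and one interior point. This turns $P(\pi_{x_1})$ into a heptagon whose number of interior points is divisible by $q$. Attachments (ii) and (iii) then give an octagon and a nonagon with the same interior points.

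\medskip
\textbf{Case 2.} $\mu\ge2$ and $\lambda\le3$.

Take $\pi$ from Lemma \ref{lem:one}. Then $P(\pi)$ has six or seven vertices, and $\inn P(\pi)\equiv0\pmod q$. Attachment (i) with $m\le2$ and attachment (ii) add any number of vertices from zero to three, and no interior points. So we can reach exactly $n$ vertices.

\medskip
\textbf{Case 3.} $\mu\ge2$ and $\lambda=4$.

Claim 1 forces $n=9$ and $\mu=2$. So $J_3$ is not in convex position, and there are two possibilities.

If attaching $\conv J_3$ adds two vertices and one interior point, attach it to $P(\pi_{x_1})$ and apply (ii). If it adds one vertex and two interior points, attach it to $P(\pi_{x_0})$ and apply (ii) and (iii). Either way we obtain a convex nonagon whose number of interior points is divisible by $q$.

The three cases are exhaustive, so $M(n,q)$ is finite.
\end{proof}

\section{Future directions}

Conjecture \ref{conj:bdv} remains open for $n\ge10$, and our argument stops there for two reasons. In Case 1 it has no way to add a tenth vertex. Also, when $\lambda=4$ and $\mu=3$, Claim 1 produces only a $9$-hole, and none of our attachments corrects the residue. A natural next step would be to bound the number of vertices independently of the modulus.

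\begin{conjecture}
For every $n$ there is an $n'$ such that, for every $q$, every sufficiently large point set spans a convex polygon with between $n$ and $n'$ vertices whose number of interior points is divisible by $q$.
\end{conjecture}

The repeated use of Ramsey's theorem makes our bounds very large. It would be interesting to know whether $M(7,q)$ is bounded by a polynomial in $q$.

\begin{thebibliography}{99}

\bibitem{AKNSS} N.~Alon, H.~Kaplan, G.~Nivasch, M.~Sharir and S.~Smorodinsky, Weak $\varepsilon$-nets and interval chains, \emph{J. ACM} 55 (2008).

\bibitem{BDV} A.~Bialostocki, P.~Dierker and B.~Voxman, Some notes on the Erd\H{o}s--Szekeres theorem, \emph{Discrete Math.} 91 (1991).

\bibitem{BMN} B.~Bukh, J.~Matou\v{s}ek and G.~Nivasch, Lower bounds for weak epsilon-nets and stair-convexity, \emph{Israel J. Math.} 182 (2011).

\bibitem{Caro} Y.~Caro, On the generalized Erd\H{o}s--Szekeres conjecture: a new upper bound, \emph{Discrete Math.} 160 (1996).

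\bibitem{DLRS} J.~A.~De Loera, R.~N.~La Haye, D.~Rolnick and P.~Sober\'on, Quantitative Tverberg theorems over lattices and other discrete sets, \emph{Discrete Comput. Geom.} 58 (2017). Numbering follows the arXiv version of March 2016.

\bibitem{EORW} D.~Eppstein, M.~Overmars, G.~Rote and G.~Woeginger, Finding minimum area $k$-gons, \emph{Discrete Comput. Geom.} 7 (1992).

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935).

\bibitem{Gerken} T.~Gerken, Empty convex hexagons in planar point sets, \emph{Discrete Comput. Geom.} 39 (2008).

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer, \emph{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{Hoffman} A.~J.~Hoffman, Binding constraints and Helly numbers, \emph{Ann. New York Acad. Sci.} 319 (1979).

\bibitem{Horton} J.~D.~Horton, Sets with no empty convex 7-gons, \emph{Canad. Math. Bull.} 26 (1983).

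\bibitem{KPT} Gy.~K\'arolyi, J.~Pach and G.~T\'oth, A modular version of the Erd\H{o}s--Szekeres theorem, \emph{Studia Sci. Math. Hungar.} 38 (2001).

\bibitem{Koshelev} V.~A.~Koshelev, The Erd\H{o}s--Szekeres theorem and congruences, \emph{Math. Notes} 87 (2010).

\bibitem{KK} V.~Koshelev and A.~Koshka, Combinatorial geometry of Erd\H{o}s--Szekeres type problems: SAT/ASP modeling and linear subreduction, arXiv:2604.20120 (2026).

\bibitem{KL} G.~Kun and G.~Lippner, Large empty convex polygons in $k$-convex sets, \emph{Period. Math. Hungar.} 46 (2003).

\bibitem{Nicolas} C.~M.~Nicol\'as, The empty hexagon theorem, \emph{Discrete Comput. Geom.} 38 (2007).

\bibitem{Valtr} P.~Valtr, A sufficient condition for the existence of large empty convex polygons, \emph{Discrete Comput. Geom.} 28 (2002).

\end{thebibliography}

\end{document}
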